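\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}

\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[Polynomials and Sobolev inequalities]{Polynomials and Sobolev inequalities for the linearized complex Monge-Amp\`ere and Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Zhou stated a Sobolev inequality for the linearized complex $k$-Hessian operator in $\mathbb C^n$, for $2\le k\le n$ and $2\le p\le \frac{2n}{n-1}$. We give an elementary proof for $p<\frac{2n}{n-1}$. It rests on a polynomial with prescribed zeros and on Jensen's formula, and it needs no auxiliary Monge-Amp\`ere equation, no $L^\infty$-estimate and no iteration. At $p=\frac{2n}{n-1}$ the original proof has a gap. We prove this case for $k<n$ by a two-point maximum principle, and show that it is false for $k=n$, even when the Monge-Amp\`ere density is constant. Estimates of Green's functions follow.
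\end{abstract}

\subjclass[2020]{Primary: 32W20; Secondary: 35J70, 46E35.}
\keywords{Linearized complex Hessian equation; Sobolev inequality; Green's function; polynomial method.}

\maketitle

\section{Introduction}

Caffarelli and Guti\'errez \cite{CG} showed that the linearization of the real Monge-Amp\`ere operator at a convex function $u$ has a regularity theory as soon as $\det(u_{ij})$ lies between two positive constants. Tian and Wang \cite{TW} deduced from it a Sobolev inequality for the linearized operator. This paper concerns the complex counterpart of that inequality, due to Wang and Zhou \cite{WZ}.

Let $\Om\subset\mathbb C^n$ be a bounded domain and $2\le k\le n$. For a Hermitian matrix $X$, let $\sigma_l(X)$ be the $l$-th elementary symmetric function of its eigenvalues, and put $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. A smooth function $u$ is \emph{strictly $k$-plurisubharmonic} if $(u_{i\bar j})\in\Gamma_k$ everywhere. We write
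\[
H_k[u]=\sigma_k(u_{i\bar j}),\qquad H_k^{i\bar j}=\frac{\p H_k[u]}{\p u_{i\bar j}},\qquad d\mu_u=H_k[u]\,d\mu_0,
\]
where $\mu_0$ is Lebesgue measure. The linearized operator and its energy are
\[
\cL v=H_k^{i\bar j}v_{i\bar j},\qquad \cE(v)=\int_\Om H_k^{i\bar j}v_i\overline{v_j}\,d\mu_0 .
\]
The central result of \cite{WZ}, Theorem 1.2 there, asserts that if $0<\lambda\le H_k[u]\le\Lambda$ and $2\le p\le\frac{2n}{n-1}$, then
\begin{equation}\label{sob}
\|v\|_{L^p(\Om,\mu_u)}\le C\,\cE(v)^{\frac12}
\end{equation}
for $v\in C_0^2(\Om)$, with $C$ depending on $u$ only through $\lambda$ and $\Lambda$.

The proof in \cite{WZ} first estimates the Green's function. It uses an auxiliary complex Monge-Amp\`ere equation in the manner of Chen and Cheng \cite{CC}, the Moser-Trudinger inequality for that equation, and an iteration. A minimization and a second iteration, taken from \cite{TW}, then lead to \eqref{sob}. For K\"ahler metrics, which correspond to $k=n$, related inequalities were proved in \cite{GPSS, P, ZZ}. The shortest argument we know is that of Guo, Song and Sturm \cite{GSS1} on compact K\"ahler manifolds. They solve an auxiliary Monge-Amp\`ere equation by Yau's theorem, bound its solution by an $L^\infty$-estimate of Ko\l odziej type, and finish with Picone's identity. Their short proof of the $L^\infty$-estimate \cite{GSS2} also uses Yau's theorem.

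We replace the solution of the auxiliary equation by $\log|P|$, where $P$ is a polynomial found by linear algebra. This proves the following estimate from scratch.

\begin{theo}[Exponential integrability]\label{thm-exp}
Let $U\subset\mathbb C^n$ be an open set of diameter at most $R$. Let $(a^{i\bar j})$ be a continuous, positive definite Hermitian matrix on $U$, and put $D=\det(a^{i\bar j})^{1/n}$. Let $f\ge0$ be continuous on $U$, with $\|f\|_{L^n(U,\mu_0)}\le M$ for some $M>0$. If $w\in C^2(U)\cap C(\bar U)$ satisfies
\[
a^{i\bar j}w_{i\bar j}\le Df\ \text{ in } U,\qquad w\ge0\ \text{ on }\p U,
\]
then
\[
\int_U e^{-c_nw/M}\,d\mu_0\le C_nR^{2n},
\]
where $c_n,C_n>0$ depend only on $n$.
\end{theo}

Below the critical exponent, one integration by parts and H\"older's inequality turn this into \eqref{sob}. The full result is as follows. It requires no lower bound for $H_k[u]$.

\begin{theo}[Sobolev inequality]\label{thm-sob}
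Let $u$ be smooth and strictly $k$-plurisubharmonic in $\Om$, with $H_k[u]\le\Lambda$. Suppose that
\begin{itemize}
\item[(i)] $2\le k\le n$ and $2\le p<\frac{2n}{n-1}$, or
\item[(ii)] $2\le k<n$ and $p=\frac{2n}{n-1}$.
\end{itemize}
Then \eqref{sob} holds for all Lipschitz functions $v$ with compact support in $\Om$, with $C$ depending only on $n$, $k$, $p$, $\Lambda$ and $\operatorname{diam}\Om$.
\end{theo}

The Green's function now comes as an application. Let $G$ be the Dirichlet Green's function of $-\cL$ with respect to $\mu_0$, that is, the increasing limit of the Green's functions of smooth domains exhausting $\Om$. For $\frac nk<q<\infty$ put
\begin{equation}\label{nu}
\nu=\frac{n(q-1)}{q-n/k},
\end{equation}
and put $\nu=n$ for $q=\infty$. Note that $\nu=n$ whenever $k=n$.

\begin{theo}[Estimates of Green's functions]\label{thm-green}
Let $u$ be smooth and strictly $k$-plurisubharmonic in $\Om$, with $\|H_k[u]\|_{L^q(\Om,\mu_0)}\le\Lambda$ for some $\frac nk<q\le\infty$. Let $z\in\Om$.
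\begin{itemize}
\item[(i)] If $k<n$ and $q=\infty$, then
\begin{equation}\label{weak}
\sup_{t>0}\ t\,\mu_u(\{G(z,\cdot)>t\})^{\frac{n-1}{n}}\le C.
\end{equation}
\item[(ii)] If $1\le p<\frac{\nu}{\nu-1}$, then $\|G(z,\cdot)\|_{L^p(\Om,\mu_u)}\le C$.
\end{itemize}
The constants depend only on $n$, $k$, $p$, $q$, $\Lambda$ and $\operatorname{diam}\Om$.
\end{theo}

Theorem \ref{thm-sob} leaves out exactly one case of the statement in \cite{WZ}. That case is false.

\begin{theo}[The critical Monge-Amp\`ere case]\label{thm-false}
Let $k=n\ge2$ and $p=\frac{2n}{n-1}$, and let $\Om$ be any bounded domain. Neither \eqref{sob} nor \eqref{weak} holds with a single constant $C$ for all smooth plurisubharmonic $u$ on $\mathbb C^n$ with $\det(u_{i\bar j})=1$.
\end{theo}

In \cite[Section 2]{WZ} the critical exponent is reached by letting $\beta\to\infty$ in an $L^\beta$-bound derived from the Moser-Trudinger inequality. The constant in that bound is unbounded in $\beta$, so this step is unjustified for every $k$. We know of no earlier complete proof of Theorem \ref{thm-sob}(ii). Its proof is longer than that of (i), and it is the only place where we solve a nonlinear equation. A counterexample at the critical exponent was given on a torus in \cite[Theorem 1.2]{GSS1}. Its densities have no uniform positive lower bound, so it does not meet the hypothesis of \cite{WZ}. We use LeBrun's form of the Taub-NUT metric \cite{Le} instead.

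\begin{rem}\rm
Several ingredients are borrowed. Inequalities like Theorem \ref{thm-exp} are known in pluripotential theory \cite{ACKPZ}; it is the proof that appears to be new. Producing an auxiliary function by counting dimensions and then exploiting its zeros is classical in transcendence theory \cite{Bo}, and is the polynomial method of \cite{Dv, Gu}. Picone's identity is used as in \cite{GSS1}, except that we need no pointwise bound for the supersolution. Section \ref{sec-crit} uses De Giorgi's iteration, the two-point method of Ishii and Lions \cite{IL}, a capacity argument in the spirit of \cite{DK}, and Maz'ya's truncation (see \cite{BCLS}). The passage from \eqref{sob} to Green's functions is standard.
\end{rem}

The paper is organized as follows. Section \ref{sec-exp} proves Theorem \ref{thm-exp}, and Section \ref{sec-sob} deduces Theorem \ref{thm-sob}(i). Section \ref{sec-crit} treats the critical exponent for $k<n$. Theorems \ref{thm-green} and \ref{thm-false} are proved in Sections \ref{sec-green} and \ref{sec-false}.

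\section{Integrability of supersolutions}\label{sec-exp}

The hypothesis of Theorem \ref{thm-exp} bounds the Laplacian of $w$ in a Hermitian metric of controlled volume. We take a polynomial vanishing on a fine net for this metric, and show that a multiple of its logarithm lies below $w$.

\begin{proof}[Proof of Theorem \ref{thm-exp}]
Replace $w$ by $1+\frac{w}{2M}$, and $f$ by $\frac f{2M}$ plus a small positive constant. We may thus assume that $f>0$, $\int_Uf^n\,d\mu_0\le1$ and $w>0$ on $\p U$, and we must bound $\int_Ue^{-c_nw}\,d\mu_0$. The set $K=\{w\le0\}$ is compact in $U$, and we may assume it is nonempty. Let $g$ be the Hermitian metric with $g^{i\bar j}=a^{i\bar j}/(Df)$. Then
\[
\det(g_{i\bar j})=f^n,\qquad g^{i\bar j}w_{i\bar j}\le1 .
\]
Write $|\xi|_x^2=g_{i\bar j}(x)\xi^i\bar\xi^j$. The number $\eps>0$ below is small in terms of $K$, $g$ and $w$. It does not enter the final estimate.

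\smallskip
{\it Step 1 (The polynomial).}
For $x\in K$, the ellipsoid $E_x=\{y:|y-x|_x<\eps\}$ has Lebesgue measure $\frac{\pi^n}{n!}\eps^{2n}f(x)^{-n}$. By uniform continuity near $K$, for small $\eps$ every $E_x$ lies in $U$ and satisfies $\int_{E_x}f^n\,d\mu_0\ge\frac{\pi^n}{2\,n!}\eps^{2n}$. Hence a maximal disjoint family $E_{x_1},\dots,E_{x_N}$ of these ellipsoids has $N\le C_n\eps^{-2n}$ members. Every $E_x$ meets some $E_{x_l}$, and then $|\cdot|_x\le2|\cdot|_{x_l}$ if $\eps$ is small. Therefore
\begin{equation}\label{net}
\min_l|x_l-x|_x\le3\eps\qquad\text{for all }x\in K.
\end{equation}
The holomorphic polynomials of degree at most $d$ form a space of dimension $\binom{n+d}{n}>\frac{d^n}{n!}$. So for some $1\le d\le C_n\eps^{-2}$, one of them, $P\not\equiv0$, vanishes at $x_1,\dots,x_N$. Normalize it by $\max_{\bar U}|P|=1$.

\smallskip
{\it Step 2 (The comparison).}
We claim that
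\begin{equation}\label{comp}
Z:=\log|P|-\frac{w}{100\eps^2}\le0\qquad\text{on }\bar U.
\end{equation}
Otherwise $Z$ has a positive maximum at a point $x$. Then $w(x)<0$, so $x\in K$. Also $P(x)\ne0$, so $\log|P|$ is pluriharmonic near $x$, and maximality gives $(w_{i\bar j}(x))\ge0$. Choose $x_l$ as in \eqref{net} and put $\xi=2(x_l-x)$. Then
\[
w_{i\bar j}(x)\xi^i\bar\xi^j\le|\xi|_x^2\;g^{i\bar j}w_{i\bar j}(x)\le36\eps^2 .
\]
For small $\eps$, uniformly in $x\in K$, the circle $x+e^{\sqrt{-1}\theta}\xi$ lies in $U$ and Taylor's formula gives
\[
\frac1{2\pi}\int_0^{2\pi}w(x+e^{\sqrt{-1}\theta}\xi)\,d\theta=w(x)+w_{i\bar j}(x)\xi^i\bar\xi^j+o(\eps^2)\le w(x)+37\eps^2 .
\]
The polynomial $\zeta\mapsto P(x+\zeta\xi)$ vanishes at $\zeta=\frac12$, so Jensen's formula gives
\[
\frac1{2\pi}\int_0^{2\pi}\log|P(x+e^{\sqrt{-1}\theta}\xi)|\,d\theta\ge\log|P(x)|+\log2 .
\]
The mean of $Z$ over the circle is thus at least $Z(x)+\log2-0.37>Z(x)$. This contradiction proves \eqref{comp}.

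\smallskip
{\it Step 3 (Integration).}
Since $d\le C_n\eps^{-2}$ and $|P|\le1$, \eqref{comp} implies $e^{-c_nw}\le|P|^{-1/d}$ on $U$. Choose $z_0\in\bar U$ with $|P(z_0)|=1$. For a unit vector $e$, factor $|P(z_0+\zeta e)|=\prod_{l=1}^d|1-\alpha_l\zeta|$, where some $\alpha_l$ may be zero. The arithmetic-geometric mean inequality gives
\[
\int_{|\zeta|<R}|P(z_0+\zeta e)|^{-\frac1d}\,dA(\zeta)\le\frac1d\sum_{l=1}^d\int_{|\zeta|<R}\frac{dA(\zeta)}{|1-\alpha_l\zeta|}\le4\pi R^2 .
\]
Indeed, the $l$-th integrand is at most $2$ if $|\alpha_l|\le\frac1{2R}$, and otherwise the $l$-th integral is at most $2\pi R/|\alpha_l|$. By polar coordinates,
\[
\int_{B_R(z_0)}|P|^{-\frac1d}\,d\mu_0=\frac1{2\pi}\int_{S^{2n-1}}\int_{|\zeta|<R}\frac{|\zeta|^{2n-2}\,dA(\zeta)\,de}{|P(z_0+\zeta e)|^{1/d}}\le C_nR^{2n}.
\]
As $U\subset B_R(z_0)$, the theorem follows.
\end{proof}

\section{Proof of the Sobolev inequality}\label{sec-sob}

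We use two classical facts about $H_k$; see \cite{Ga, Bl}. First, $\sum_j\p_{\bar j}H_k^{i\bar j}=0$. Second, $\Gamma_k$ is a convex cone containing the positive definite matrices, and for strictly $k$-plurisubharmonic $u$ the matrix $(H_k^{i\bar j})$ is positive definite and satisfies G\r{a}rding's inequality
\begin{equation}\label{garding}
H_k^{i\bar j}X_{i\bar j}\ge k\rho\,\sigma_k(X)^{\frac1k}\quad\text{for }X\in\bar\Gamma_k,\qquad\text{where }\rho:=H_k[u]^{1-\frac1k}.
\end{equation}
Linear Dirichlet problems on smooth domains $\Om'\Subset\Om$ with H\"older continuous right-hand side are solved in $C^2(\bar\Om')$ by Schauder theory \cite[Theorem 6.14]{GT}.

Let $a_1\le\dots\le a_n$ be the eigenvalues of $(H_k^{i\bar j})$, and let $D=(a_1\cdots a_n)^{1/n}$. Taking $X=\operatorname{diag}(a_1^{-1},\dots,a_k^{-1},0,\dots,0)$ in an eigenbasis, we get from \eqref{garding}
\begin{equation}\label{rhoD}
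\rho\le(a_1\cdots a_k)^{\frac1k}\le D.
\end{equation}
Since the coefficients are divergence free, $\cL$ is a real symmetric operator. Hence $\cE(v)=\cE(\operatorname{Re}v)+\cE(\operatorname{Im}v)$ for compactly supported $v$, and we take $v$ real from now on. If $W>0$ is $C^2$ near the support of $v$, an integration by parts gives Picone's identity
\begin{equation}\label{picone}
\int\frac{-\cL W}{W}\,v^2\,d\mu_0=\cE(v)-\int W^2H_k^{i\bar j}\Big(\frac vW\Big)_i\Big(\frac vW\Big)_{\bar j}\,d\mu_0\le\cE(v).
\end{equation}

Theorem \ref{thm-sob}(i) is the case $q=\infty$, $\nu=n$ of the next statement.

\begin{prop}\label{prop-sub}
Suppose $\|H_k[u]\|_{L^q(\Om,\mu_0)}\le\Lambda$ with $\frac nk<q\le\infty$, and let $\nu$ be as in \eqref{nu}. Then \eqref{sob} holds for $2\le p<\frac{2\nu}{\nu-1}$ and all compactly supported Lipschitz $v$, with $C$ depending only on $n$, $k$, $p$, $q$, $\Lambda$ and $\operatorname{diam}\Om$.
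\end{prop}

\begin{proof}
Normalize $\int|v|^p\,d\mu_u=1$. On a smooth domain $\Om'\Subset\Om$ containing the support of $v$, solve
\[
-\cL W=|v|^{\frac p\nu}H_k[u]\ \text{ in }\Om',\qquad W=1\ \text{ on }\p\Om'.
\]
Then $W\ge1$. Put $f=|v|^{p/\nu}H_k[u]^{1/k}$. By \eqref{rhoD}, $\cL(1-W)=\rho f\le Df$. If $q=\infty$, then $\int f^n\,d\mu_0\le\Lambda^{\frac nk-1}$. If $q<\infty$, then
\[
f^n=\big(|v|^pH_k[u]\big)^{\frac n\nu}\big(H_k[u]^q\big)^{1-\frac n\nu},
\]
and H\"older's inequality gives $\int f^n\,d\mu_0\le C$. By Theorem \ref{thm-exp}, $W$ is bounded in $L^s(\Om',\mu_0)$ for every $s<\infty$. Since $q>1$, the same holds in $L^s(\Om',\mu_u)$.

The assumption on $p$ says that $r:=2+\frac p\nu>p$. By H\"older's inequality and \eqref{picone},
\[
1=\int|v|^p\,d\mu_u\le\Big(\int_{\Om'}\frac{|v|^r}{W}\,d\mu_u\Big)^{\frac pr}\Big(\int_{\Om'}W^{\frac p{r-p}}\,d\mu_u\Big)^{1-\frac pr}\le C\,\cE(v)^{\frac pr}.\qedhere
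\]
\end{proof}

\section{The critical exponent for complex Hessian equations}\label{sec-crit}

Theorem \ref{thm-exp} yields a pointwise bound that grows like the logarithm of the diameter. We show that for $k<n$ this logarithm can be removed. We use the following existence theorem, but no estimate for its solution.

\begin{theo}[\cite{Li}]\label{thm-li}
Let $B\subset\mathbb C^n$ be a ball and let $F\in C^\infty(\bar B)$ be positive. There is a strictly $k$-plurisubharmonic $\psi\in C^\infty(\bar B)$ with $H_k[\psi]=F$ in $B$ and $\psi=0$ on $\p B$.
\end{theo}

We also need the comparison principle: if $\psi,\Phi\in C^\infty(\bar B)$ are strictly $k$-plurisubharmonic and $\Phi<\psi$ on $\p B$, then
\begin{equation}\label{cp}
\int_{\{\psi<\Phi\}}H_k[\Phi]\,d\mu_0\le\int_{\{\psi<\Phi\}}H_k[\psi]\,d\mu_0 .
\end{equation}
To see this, write $H_k[\psi]-H_k[\Phi]=A^{i\bar j}(\psi-\Phi)_{i\bar j}$, where $A^{i\bar j}$ is the mean of $H_k^{i\bar j}$ along the segment from $\Phi$ to $\psi$. This matrix is positive and divergence free. Multiply by $\min\{1,m(\Phi-\psi)^+\}$, integrate by parts, and let $m\to\infty$.

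\subsection{The pointwise estimate}

\begin{lem}\label{lem-log}
In Theorem \ref{thm-exp}, suppose that $f\le1$ and $\int_Uf^n\,d\mu_0\le1$. Then $w\ge-C_n\log(2+R)$.
\end{lem}

\begin{proof}
Let $V(t)=\int_{\{w<-t\}}f^n\,d\mu_0$ for $t\ge0$. If $V(t)\le2^{-nj}$, then Theorem \ref{thm-exp}, applied to $w+t$ on $\{w<-t\}$ with $M=2^{-j}$, gives
\[
V(t+s)\le\mu_0(\{w<-t-s\})\le C_nR^{2n}e^{-c_n2^js}.
\]
The right side is at most $2^{-n(j+1)}$ for $s=s_j:=C_n'2^{-j}(j+\log(2+R))$. Starting from $V(0)\le1$, we find that the open set $\{w<-\sum_{j\ge0}s_j\}$ has measure zero. Hence it is empty.
\end{proof}

For $k<n$, inequality \eqref{rhoD} can be improved. Put $b=\frac{n(k-1)}{n-k}\ge1$. From $a_2\cdots a_k\le(a_2\cdots a_n)^{\frac{k-1}{n-1}}$ and $\rho^k\le a_1\cdots a_k$ we get $\rho^{1+b}\le a_1D^b$. Separating the cases $\rho\le\eta D$ and $\rho>\eta D$ gives
\begin{equation}\label{young}
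\rho\le\eta D+\eta^{-b}a_1\qquad\text{for all }\eta>0.
\end{equation}

\begin{prop}\label{prop-sup}
Let $2\le k<n$ and $f\in C_0^\infty(\Om)$ with $0\le f\le1$. If $w\in C^2(\Om)\cap C(\bar\Om)$ satisfies $\cL w\le\rho f$ in $\Om$ and $w\ge0$ on $\p\Om$, then
\[
w\ge-C_{n,k}\Big(\int_\Om f^k\,d\mu_0\Big)^{\frac1n}.
\]
\end{prop}

\begin{proof}
The case $f\equiv0$ is the maximum principle. Otherwise replace $u$, $w$, $f$ by $r^{-2}u(rz)$, $r^{-2}w(rz)$, $f(rz)$, with $r$ chosen so that $\int f^k\,d\mu_0=1$. Then $\int f^n\,d\mu_0\le1$. Let $B$ be an open ball containing the closed unit neighborhood of $\Om$, and let $\psi$ be given by Theorem \ref{thm-li} with $F=f^k+\mu_0(B)^{-1}$. By subharmonicity and \eqref{garding},
\begin{equation}\label{psi}
\psi\le0,\qquad\int_BH_k[\psi]\,d\mu_0=2,\qquad\cL\psi>\rho f\ \text{ in }\Om.
\end{equation}

We will find $\eps>0$ and $R_0\ge4$, depending only on $n$ and $k$, with the following property.

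\smallskip
$(*)$ {\it Let $t>0$, let $U$ be a component of $\{w<-t\}$ of diameter $R\ge R_0$, and put $s=R^{-\eps}$. Then every connected subset of $U\cap\{w<-t-s\}$ has diameter at most $R/2$.}

\smallskip\noindent
The number $\eps$ is specified in Step 2, and $R_0$ is large in terms of $\eps$. In particular we assume $s\le\frac16$.

\smallskip
{\it Step 1 (A two-point estimate).}
Put $\delta=s^{3b+2}$. We show that
\begin{equation}\label{thick}
\psi\le-\frac s2\ \text{ on }B_\delta(y)\qquad\text{whenever }y\in U,\ w(y)<-t-s.
\end{equation}
Choose a smooth domain $U'$ of diameter at most $2R$ with $U\Subset U'\Subset\Om$. Solve $\cL\phi=Df$ in $U'$ with $\phi=0$ on $\p U'$. By \eqref{rhoD} and Lemma \ref{lem-log}, both $\phi$ and $w+t$ take values in $[-1/s,0]$ on $\bar U$, provided $R_0$ is large. Set $\tilde w=w+t-s^3\phi$ and $\kappa=s^{-3b}$. Then $\tilde w\ge0$ on $\p U$, and by \eqref{young} with $\eta=s^3$,
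\begin{equation}\label{wtilde}
-\frac1s\le\tilde w\le w+t+s^2,\qquad\cL\tilde w\le\min\{\rho f,\kappa a_1\}\qquad\text{in }U.
\end{equation}
Let $r_0=(\kappa s)^{-1/2}$, so that $\delta\le r_0\le1$. Let $\varphi(r)=\kappa(2r_0r-r^2)$, so that $\varphi(r_0)=1/s$. Consider
\[
Z(x,y)=\psi(x)-\tilde w(y)-\varphi(|x-y|),\qquad y\in\bar U,\ |x-y|\le r_0 .
\]
We have $Z\le0$ if $y\in\p U$ or $|x-y|=r_0$. Suppose $Z$ has a positive maximum, necessarily at an interior point $(x,y)$.

If $x=y$, then $\psi-\tilde w$ has a local maximum at $y$. Hence $\cL\psi\le\cL\tilde w\le\rho f$ there, contrary to \eqref{psi}.

If $x\ne y$, let $e=\frac{x-y}{|x-y|}$, and let $Q=\nabla^2\psi(x)-\nabla^2\tilde w(y)$ be the difference of the real Hessians. The variations $(x+\tau\xi,y+\tau\xi)$ give $Q\le0$. The variation $(x+\tau e,y-\tau e)$ gives $Q(e,e)\le4\varphi''=-8\kappa$. So the Hermitian matrix $X_{i\bar j}=\psi_{i\bar j}(x)-\tilde w_{i\bar j}(y)$ is nonpositive, with trace $\frac14\operatorname{tr}Q\le-2\kappa$. Using \eqref{garding} and \eqref{wtilde}, we reach the contradiction
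\[
-2\kappa a_1(y)\ge H_k^{i\bar j}(y)X_{i\bar j}=H_k^{i\bar j}(y)\psi_{i\bar j}(x)-\cL\tilde w(y)\ge-\kappa a_1(y).
\]

Thus $Z\le0$. For $y$ as in \eqref{thick} and $|x-y|<\delta$, it follows that $\psi(x)\le-s+s^2+2\kappa\delta=-s+3s^2\le-\frac s2$.

\smallskip
{\it Step 2 (Proof of $(*)$).}
Suppose a connected set $S\subset U\cap\{w<-t-s\}$ has diameter greater than $R/2$. Let $\gamma=\frac{2(n-k)}k$, and let $N$ be the integer part of $(R/4)^{\frac\gamma{1+\gamma}}$. Then $N(4N/R)^\gamma\le1$. The distance from a suitable point of $S$ takes all values in $[0,R/2]$ on $S$. So there are points $y_1,\dots,y_N\in S$ at mutual distances at least $\frac R{2N}\ge2$.

For $\Psi(z)=-(1+|z|^2)^{-\gamma/2}$, a direct computation gives
\[
H_l[\Psi]=\binom nl\Big(\frac\gamma2\Big)^l(1+|z|^2)^{-\frac{nl}k}\Big(1-\frac lk\,\frac{|z|^2}{1+|z|^2}\Big)>0,\qquad1\le l\le k.
\]
Hence
\[
\Phi(z)=\frac s5\sum_{l=1}^N\Psi\Big(\frac{z-y_l}\delta\Big)
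\]
is strictly $k$-plurisubharmonic. By \eqref{garding}, $\sigma_k(X+Y)\ge\sigma_k(X)$ for $X,Y\in\Gamma_k$. Therefore $H_k[\Phi]\ge c_{n,k}s^k\delta^{-2k}$ on each of the disjoint balls $B_\delta(y_l)$.

Every point is at distance at least $\frac R{4N}$ from all but at most one of the $y_l$. Consequently
\[
0>\Phi\ge-\frac s5\big(1+N(4N/R)^\gamma\big)\ge-\frac{2s}5 .
\]
So $\Phi<\psi$ on $\p B$, while $\psi<\Phi$ on every $B_\delta(y_l)$ by \eqref{thick}. Now \eqref{cp} and \eqref{psi} give $Ns^k\delta^{2n-2k}\le C_{n,k}$. This means
\[
R^{\frac\gamma{1+\gamma}}\le C_{n,k}R^{m\eps},\qquad m=k+2(n-k)(3b+2).
\]
With $\eps=\frac{\gamma}{2m(1+\gamma)}$ and $R_0$ large, this is impossible. Hence $(*)$ holds.

\smallskip
{\it Step 3 (Halving the diameter).}
Fix $y\in\Om$. Let $R(t)$ be the diameter of the component of $\{w<-t\}$ containing $y$, with $R(t)=0$ if $w(y)\ge-t$. Put $t_0=1$, and put $t_{j+1}=t_j+R(t_j)^{-\eps}$ as long as $R(t_j)\ge R_0$. By $(*)$, $R(t_{j+1})\le R(t_j)/2$. So the process stops at some $J$ with $R(t_J)<R_0$, and $R(t_j)\ge2^{J-1-j}$ for $j<J$. Therefore $t_J\le1+\sum_{i\ge0}2^{-i\eps}$. Applying Lemma \ref{lem-log} to $w+t_J$ on the last component, if there is one, we obtain
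\[
w(y)\ge-t_J-C_n\log(2+R_0)\ge-C_{n,k}.\qedhere
\]
\end{proof}

\subsection{The critical inequality}

\begin{proof}[Proof of Theorem \ref{thm-sob}(ii)]
Let $\Om'\Subset\Om$ be a smooth domain containing the support of $v$, and let $K\subset\Om'$ be compact with $\mu_u(K)>0$. Choose $h\in C_0^\infty(\Om')$ with $0\le h\le1$, $h=1$ on $K$, and $\int h\,d\mu_u\le2\mu_u(K)$. Solve $\cL w=hH_k[u]$ in $\Om'$ with $w=0$ on $\p\Om'$. Proposition \ref{prop-sup}, applied on $\Om'$ to $\Lambda^{-1/k}w$ and $f=h\,(H_k[u]/\Lambda)^{1/k}$, gives
\begin{equation}\label{pot}
0\le-w\le C\mu_u(K)^{\frac1n}.
\end{equation}
Taking $W=\mu_u(K)^{1/n}-w$ in \eqref{picone}, we get
\[
\int_Kv^2\,d\mu_u\le C\mu_u(K)^{\frac1n}\,\cE(v).
\]
For $j\in\mathbb Z$, apply this to $v_{(j)}=\min\{(|v|-2^j)^+,2^j\}$ and $K_j=\{|v|\ge2^{j+1}\}$. It gives $4^j\mu_u(K_j)^{\frac{n-1}n}\le C\cE(v_{(j)})$. Since $\sum_j\cE(v_{(j)})\le\cE(v)$,
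\[
\int_\Om|v|^{\frac{2n}{n-1}}\,d\mu_u\le C\sum_j\Big(4^j\mu_u(K_j)^{\frac{n-1}n}\Big)^{\frac n{n-1}}\le C\,\cE(v)^{\frac n{n-1}}.\qedhere
\]
\end{proof}

\section{Integrability of Green's function}\label{sec-green}

\begin{proof}[Proof of Theorem \ref{thm-green}]
By monotone convergence it suffices to treat the Green's function $G=G(z,\cdot)$ of a smooth domain $\Om'\Subset\Om$. The function $v=\min\{G,t\}$, extended by zero, is Lipschitz and equals $t$ near $z$. Testing $-\cL G=\delta_z$ with $v$ gives $\cE(v)=t$. So if \eqref{sob} holds with exponent $2r$, then
\[
t^2\mu_u(\{G>t\})^{\frac1r}\le\|v\|^2_{L^{2r}(\Om,\mu_u)}\le Ct .
\]
For (i), take $r=\frac n{n-1}$, as Theorem \ref{thm-sob}(ii) allows. For (ii), take $p<r<\frac\nu{\nu-1}$, as Proposition \ref{prop-sub} allows, and integrate the bound $\mu_u(\{G>t\})\le C\min\{1,t^{-r}\}$ against $pt^{p-1}\,dt$.
\end{proof}

\begin{rem}\rm
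In \cite[Theorem 1.1(ii)]{WZ} the range $p<\frac n{n-1}$ is stated for all $k$ and all $q>1$. This agrees with Theorem \ref{thm-green}(ii) for $k=n$, but it is too large when $k<n$ and $q<\infty$. On the unit ball take $u=(\eps+|z|^2)^{1-\alpha}$ with $0<\alpha<\min\{1,\frac n{kq}\}$. Then $H_k[u]$ is comparable to $(\eps+|z|^2)^{-k\alpha}$, so it is bounded in $L^q$ as $\eps\to0$. The function $G(0,\cdot)$ is radial, with $-G'(r)=c\,r^{1-2n}(\eps+r^2)^{(k-1)\alpha}$. Its norm in $L^p(\mu_u)$ stays bounded only if
\[
p<\frac{n-k\alpha}{n-1-(k-1)\alpha}.
\]
For $k<n$ the right side is less than $\frac n{n-1}$. For $q>\frac nk$ it tends to $\frac\nu{\nu-1}$ as $\alpha\to\frac n{kq}$.
\end{rem}

\section{Remarks on the critical Monge-Amp\`ere case}\label{sec-false}

The Taub-NUT metric on $\mathbb C^2$ has the Euclidean volume form \cite{Le}, but only cubic volume growth. This is incompatible with a scale-invariant Sobolev inequality. We include the computation.

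\begin{proof}[Proof of Theorem \ref{thm-false}]
Write $z=(z_1,z_2,z')$. The equation $\tau=|z_1|^2e^{-\tau}-|z_2|^2e^\tau$ has a unique real solution $\tau$, which is smooth in $z$. Put
\[
x=|z_1|^2e^{-\tau},\qquad y=|z_2|^2e^{\tau},\qquad u=x+y+\tfrac12(x^2+y^2)+|z'|^2 .
\]
Thus $\tau=x-y$ and $xy=|z_1z_2|^2$. Where $z_1z_2\ne0$, use the variables
\[
s_1=\log|z_1|^2=\log x+\tau,\qquad s_2=\log|z_2|^2=\log y-\tau .
\]
Differentiation gives $u_{s_1}=x+xy$ and $u_{s_2}=y+xy$. So the Hessian of $u$ in $(s_1,s_2)$ is the positive definite quadratic form
\[
Q=du_{s_1}\,ds_1+du_{s_2}\,ds_2=\frac{dx^2}x+\frac{dy^2}y+d\tau^2+\frac{(d(xy))^2}{xy}.
\]
Moreover,
\begin{equation}\label{jac}
\det\frac{\p(u_{s_1},u_{s_2})}{\p(x,y)}=1+x+y,\qquad\det\frac{\p(s_1,s_2)}{\p(x,y)}=\frac{1+x+y}{xy}.
\end{equation}
Since $u_{i\bar j}=u_{s_is_j}/(z_i\bar z_j)$ for $i,j\le2$, we get $(u_{i\bar j})\ge0$ and $\det(u_{i\bar j})=1$. Both extend to all of $\mathbb C^n$ by continuity.

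Let $r=x+y$. From $r^2=\tau^2+4xy$ we have $r\,dr=\tau\,d\tau+2\,d(xy)$, so $dr^2\le Q$ by the Cauchy-Schwarz inequality. In other words, $u^{i\bar j}r_ir_{\bar j}\le1$. The set $\{r\le T\}\subset\mathbb C^2$ is compact, and by \eqref{jac} its volume is
\[
\pi^2\int_{x,y\ge0,\ x+y\le T}(1+x+y)\,dx\,dy=\pi^2\Big(\frac{T^2}2+\frac{T^3}3\Big).
\]
Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $T\ge1$ put $v=\chi(r/T)\,\chi(|z'|^2/T^2)$. The support of $v$ and the set $\{v=1\}$ both have volume comparable to $T^{2n-1}$, and $u^{i\bar j}v_iv_{\bar j}\le CT^{-2}$. Hence, on $\mathbb C^n$,
\[
\cE(v)\le CT^{2n-3},\qquad\|v\|^2_{L^{2n/(n-1)}}\ge c\,T^{2n-3+\frac1n}.
\]
Fix $z_0\in\Om$, and replace $u$, $v$ by $\eps^2u(\frac{z-z_0}\eps)$, $v(\frac{z-z_0}\eps)$. This preserves $\det(u_{i\bar j})=1$ and multiplies both $\cE(v)$ and $\|v\|^2_{L^{2n/(n-1)}}$ by $\eps^{2n-2}$. For $\eps$ small in terms of $T$, the new $v$ is supported in $\Om$. Letting $T\to\infty$ shows that \eqref{sob} has no uniform constant.

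Finally, suppose \eqref{weak} held uniformly. For $0\le h\le1$ we would have
\[
\int_\Om G(z,\cdot)\,h\,d\mu_u\le\int_0^\infty\min\Big\{\int_\Om h\,d\mu_u,\ Ct^{-\frac n{n-1}}\Big\}\,dt\le C\Big(\int_\Om h\,d\mu_u\Big)^{\frac1n}.
\]
This implies \eqref{pot}. The rest of the proof of Theorem \ref{thm-sob}(ii) does not use $k<n$, so \eqref{sob} would follow. Hence \eqref{weak} fails as well.
\end{proof}

\end{document}
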